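\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gld}{\mathfrak{gl}\,\dd}
\newcommand{\sld}{\mathfrak{sl}\,\dd}
\newcommand{\Wd}{W(\dd)}
\newcommand{\Sd}{S(\dd,\chi)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\wti}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge}}
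\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\Sym}{S}

\begin{document}

\title[Irreducible Modules over Lie Pseudoalgebras of Type $W$ and $S$]
{Irreducible Modules over Lie Pseudoalgebras \\
of Type $W$ and $S$. A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle
\tableofcontents


\section{Introduction}\label{sintro}

The singular part of the operator product expansion in a chiral conformal
field theory is axiomatized by the notion of a \emph{Lie conformal algebra}
\cite{K}. Such an algebra is a module over $\mathbb{C}[\pa]$. Replacing this
ring with the enveloping algebra $H=U(\dd)$ of a Lie algebra $\dd$ of finite
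dimension $N\ge1$, one arrives at a \emph{Lie pseudoalgebra} \cite{BD,BDK}:
an $H$-module $L$ with a pseudobracket
\begin{equation*}
L\ot L\to (H\ot H)\ot_H L \,.
\end{equation*}
Bakalov, D'Andrea and Kac \cite{BDK} determined the simple Lie
pseudoalgebras that are \emph{finite}, that is, finitely generated over $H$.
Apart from current pseudoalgebras, these form four series, parallel to the
four series of Lie--Cartan algebras. We are concerned with the first two:
the pseudoalgebra of vector fields $\Wd=H\ot\dd$ and, for $N\ge3$, its
divergence-free subalgebras $\Sd$.

Let $\{\pa_j\}$ and $\{x^j\}$ be dual bases of $\dd$ and $\dd^*$. For
$a\in\dd$ and $\la\in\dd^*$, let $e_a^\la\in\gld$ be the operator
$b\mapsto\la(b)a$. Every finite-dimensional $(\dd\oplus\gld)$-module $R$
gives a \emph{tensor module} $\cT(R)=H\ot R$ over $\Wd$, in which
\begin{equation}\label{eten}
\begin{split}
(1\ot a)*(1\ot r) &= (1\ot1)\ot_H\bigl(1\ot(a+\ad a)r\bigr)
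-(1\ot a)\ot_H(1\ot r)
\\
&\quad+\sum_{j=1}^N\,(\pa_j\ot1)\ot_H(1\ot e_a^{x^j}r)\,.
\end{split}
\end{equation}
We write $\cT(\Pi,U)$ when $R=\Pi\bt U$ is the tensor product of a
$\dd$-module $\Pi$ and a $\gld$-module $U$. For $U=\Om^n:=\ext^n\dd^*$,
these modules make up the twisted \emph{pseudo de Rham complex}
\begin{equation}\label{edr}
0\to\cT(\Pi,\Om^0)\xrightarrow{\di}\cT(\Pi,\Om^1)\xrightarrow{\di}\cdots
\xrightarrow{\di}\cT(\Pi,\Om^N)\,.
\end{equation}

The purpose of this paper is to give a short proof of the main results of
\cite{BDK1}, treating both series at once. Throughout, we let
\begin{equation}\label{ecases}
(L,\fg,\ell)=(\Wd,\,\gld,\,0)\quad\text{or}\quad(\Sd,\,\sld,\,1)\,,
\end{equation}
with $N\ge3$ in the second case, as in \cite{BDK1}. The result
(Theorem~\ref{tmain}) is the following.
\begin{enumerate}
\item[(a)]
The $L$-module $\cT(\Pi,U)$ is irreducible exactly when $\Pi$ and $U$ are
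irreducible and $U$ differs, as a $\fg$-module, from $\Om^1,\dots,\Om^N$.

\item[(b)]
For irreducible $\Pi$ and $\ell\le n\le N-1$, the $L$-module
$\di\cT(\Pi,\Om^n)$ is irreducible.

\item[(c)]
There are no other irreducible finite $L$-modules. The list has no
repetitions once we omit $\di\cT(\Pi,\Om^0)\simeq\cT(\Pi,\Om^0)$ from (b) in
type $W$, and require $\Id\in\gld$ to kill $U$ in (a) in type $S$.
\end{enumerate}

The proof in \cite{BDK1}, like Rudakov's earlier work on the Lie--Cartan
algebras \cite{R1,R2}, rests on finding the singular vectors of all tensor
modules. This is done separately for the two series. In type $S$ there are
singular vectors of degree two, and one needs the decompositions and
dimensions of several tensor products of $\sld$-modules. Singular vectors
are also the main tool in the sequels \cite{BDK2,BDK3}, which treat the
other two series.

Here all of this is replaced by one elementary remark (Lemma~\ref{lsymb}).
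The leading term of an element of $H^{\ot k}\ot_H\cT(R)$ is a polynomial
function of $k$ covectors. \emph{If a submodule $M$ does not meet $1\ot R$,
then the leading term of every element of $H^{\ot k}\ot_H M$ vanishes when
the covectors add up to zero.} Applied to an iterated action $s*(s*v)$,
this remark yields the relation
\begin{equation}\label{equad}
(A+\tr A)A=0 \quad\text{on $U$, for all $A\in\fg$ of rank one,}
\end{equation}
and hence (a). Applied to Cartan's formula, it yields (b). The same two
arguments, applied to the graph of an isomorphism, show that the list has
no repetitions. Neither the bracket of $\dd$ nor $\chi$ enters these
arguments, because they do not affect leading terms.

We also need the fact that every irreducible finite module is a quotient of
a tensor module. For this we follow the plan of \cite{R1,CK,BDK1}, but work
directly with the stabilizer of the maximal ideal of $H^*$. This makes it
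unnecessary to identify the annihilation algebras with $W_N$ and $S_N$, to
straighten a volume form, to introduce Euler elements, or to know the
derivations of $W_N$. The only result on representations of pseudoalgebras
that we quote is the general correspondence stated in
Proposition~\ref{pdict}. The other tools are textbook facts on Lie algebras
and on the Koszul and de Rham complexes. The descriptions of singular
vectors and of submodule lattices given in \cite{BDK1} are not needed, and
we do not reprove them.

Several of the ideas used below are due to others. The importance of the
intersection $M\cap(1\ot R)$, and quadratic relations of the kind
\eqref{equad}, appear already in \cite{BDK1}. For tensor modules built from
modules over a Weyl algebra, Liu, L\"u and Zhao \cite{LLZ} obtained such
relations by expanding the product of two vector fields, extracting a top
coefficient and applying the density theorem. They also proved
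irreducibility of de Rham images by examining submodules that contain the
closed forms, as we do in Proposition~\ref{pforms}. Divergence-free vector
fields were treated, by separate computations, in \cite{DGYZ,HL}. Eswara Rao
and Pal \cite{EP}, working on a torus, put the relations in a uniform
rank-one form, and our Lemma~\ref{lrank} is essentially the
finite-dimensional case of their characterization of fundamental modules.
These papers do not deal with pseudoalgebras. Our contribution is the use of
Lemma~\ref{lsymb}, which removes the expansions, the density theorem and the
need for separate arguments in the two series, together with the shorter
reduction to tensor modules.

As an illustration, let $N=1$, so that $\Wd$ is the Virasoro conformal
algebra. Then an irreducible $U$ is given by a scalar $c$, and \eqref{equad}
reads $(c+1)c=0$. The two roots are the two terms of \eqref{edr}, and only
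$c=-1$ gives a reducible module. This is the theorem of Cheng and Kac
\cite{CK}.


\section{Basic Definitions}\label{sdef}

This section fixes notation, following \cite{BDK}, and proves the lemma on
leading terms. The ground field $\kk$ is algebraically closed of
characteristic zero.

\subsection{The Hopf Algebra $H$ and Its Dual}\label{shopf}
The coproduct and antipode of $H=U(\dd)$ are determined by
$\Delta(a)=a\ot1+1\ot a$ and $S(a)=-a$ for $a\in\dd$. Let $\{\fil^pH\}$ be
the Poincar\'e--Birkhoff--Witt (PBW) filtration. The dual $X=H^*$ is an
algebra of formal power series in $N$ variables, and its maximal ideal $\fm$
satisfies
\begin{equation*}
\fm^{p+1}=(\fil^pH)^\perp\,,\qquad \fm^p/\fm^{p+1}=\Sym^p\dd^*\,.
\end{equation*}
The constant term of $x\in X$ is $\langle x,1\rangle$. For $x\in\fm$, we
denote by $\bar x\in\dd^*$ its restriction to $\dd$. The formulas
\begin{equation}\label{eleftright}
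\langle ax,h\rangle=-\langle x,ah\rangle\,,\qquad
\langle xa,h\rangle=-\langle x,ha\rangle\,,\qquad a\in\dd\,,\; h\in H\,,
\end{equation}
define commuting left and right actions of $\dd$ on $X$ by derivations.

\subsection{Symbols}\label{ssymb}
Let $R$ be a vector space, and filter $H^{\ot k}\ot R$ by total PBW degree.
If $\deg z\le m$, the image of $z$ in the $m$-th graded piece is a
homogeneous polynomial map $(\dd^*)^k\to R$, which we call the \emph{symbol
of $z$ in degree $m$}. For $m=\deg z$ we denote it by $\hat z$, and we set
$\hat0=0$. Symbols are multiplicative, and $\Delta$ acts on them by
$f(\la)\mapsto f(\la_1+\la_2)$.

We regard $H^{\ot k}$ as a right $H$-module through the iterated coproduct
$\Delta^{(k)}\colon H\to H^{\ot k}$. The map
\begin{equation}\label{estr}
H^{\ot(k-1)}\ot H\to H^{\ot k}\,,\qquad
f\ot h\mapsto(f\ot1)\Delta^{(k)}(h)\,,
\end{equation}
acts on symbols by substituting $\la_1+\dots+\la_k$ for the last variable.
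This substitution is invertible, so \eqref{estr} is bijective and preserves
degrees. Hence, for any $H$-module $V$, the map
$f\ot v\mapsto(f\ot1)\ot_Hv$ identifies $H^{\ot(k-1)}\ot V$ with
$H^{\ot k}\ot_HV$. By symmetry, so does $f\ot v\mapsto(1\ot f)\ot_Hv$, and
\begin{equation}\label{eswap}
(\fil^pH\ot1)\ot_HV=\fil^p(H\ot H)\ot_HV=(1\ot\fil^pH)\ot_HV\,.
\end{equation}

For $V=H\ot R$ we have $H^{\ot k}\ot_HV=H^{\ot k}\ot R$, so elements of this
space have degrees and symbols. For an $H$-submodule $M\subset H\ot R$, put
\begin{equation*}
M_0=\{r\in R \mid 1\ot r\in M\}\,.
\end{equation*}

\begin{lemma}\label{lsymb}
Suppose that $M_0=0$. If $z\in H^{\ot k}\ot_HM$ has degree at most $m$, then
its symbol in degree $m$ vanishes whenever $\la_1+\dots+\la_k=0$.
\end{lemma}
\begin{proof}
Write $z=\sum_i(f_i\ot1)\ot_Hv_i$, with distinct PBW monomials
$f_i\in H^{\ot(k-1)}$ and nonzero $v_i\in M$. Since \eqref{estr} preserves
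degrees, $\deg f_i+\deg v_i\le m$ for all $i$. The symbol is therefore a sum
of terms
\begin{equation*}
\hat f_i(\la_1,\dots,\la_{k-1})\,\hat v_i(\la_1+\dots+\la_k)\,.
\end{equation*}
As $M_0=0$, each $v_i$ has positive degree, so $\hat v_i(0)=0$.
\end{proof}

\subsection{Modules and Annihilation Algebras}\label{smod}
A \emph{module} over a Lie pseudoalgebra $L$ is an $H$-module $V$ with an
$(H\ot H)$-linear map $L\ot V\to H^{\ot2}\ot_HV$, written $s*v$, such that
\begin{equation*}
[s*s']*v=s*(s'*v)-\sigma_{12}\bigl(s'*(s*v)\bigr)\,.
\end{equation*}
Here $\sigma_{12}$ exchanges the first two factors of $H^{\ot3}$ (see
\cite[Chapter~3]{BDK}). We will use the rule by which actions are iterated:
if $s*v=\sum_i f_i\ot_Hv_i$ and $g\in H^{\ot2}$, then
\begin{equation}\label{eiter}
s*(g\ot_Hv)=\sum_i\,(1\ot g)\,(\id\ot\Delta)(f_i)\ot_Hv_i
\in H^{\ot3}\ot_HV\,.
\end{equation}
A \emph{submodule} is an $H$-submodule $M$ with
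$L*M\subset H^{\ot2}\ot_HM$. We call $V$ \emph{finite} if it is finitely
generated over $H$, and \emph{irreducible} if $L*V\ne0$ and its only
submodules are $0$ and $V$.

The \emph{annihilation algebra} of $L$ is the Lie algebra $\cL=X\ot_HL$,
where
\begin{equation*}
[x\ot_Hs,\,y\ot_Hs']=\sum_i\,(xf_i)(yg_i)\ot_Hs_i
\quad\text{if}\quad [s*s']=\sum_i\,(f_i\ot g_i)\ot_Hs_i\,.
\end{equation*}
The left action of $\dd$ on $X$ gives a semidirect sum
$\wti\cL=\dd\ltimes\cL$. Suppose that $L=HG$ for a finite-dimensional
subspace $G$. An $\wti\cL$-module is \emph{conformal} if each of its vectors
is killed by $\fm^p\ot_HG$ for some $p$.

\begin{proposition}[{\cite[Proposition~9.1]{BDK}}]\label{pdict}
The $L$-module structures on an $H$-module $V$ correspond bijectively to the
conformal $\wti\cL$-module structures that extend the action of $\dd$. The
correspondence is given by
\begin{equation}\label{edict}
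(x\ot_Hs)\,v=\sum_i\,\langle x,S(f_i)\rangle\,v_i
\quad\text{if}\quad s*v=\sum_i\,(f_i\ot1)\ot_Hv_i\,.
\end{equation}
\end{proposition}

Formula \eqref{edict} shows that the two structures have the same submodules
and the same homomorphisms.


\section{Annihilation Algebras of Type $W$ and $S$}\label{sann}

In this section we introduce the two pseudoalgebras and describe the
subalgebra of $\wti\cL$ from which tensor modules are induced.

\subsection{The Pseudoalgebras $\Wd$ and $\Sd$}\label{sws}
The pseudobracket of $\Wd=H\ot\dd$ is determined by
\begin{equation*}
[(1\ot a)*(1\ot b)]=(1\ot1)\ot_H(1\ot[a,b])
-(1\ot a)\ot_H(1\ot b)+(b\ot1)\ot_H(1\ot a)\,.
\end{equation*}
Let $\chi\in\dd^*$ vanish on $[\dd,\dd]$. The subalgebra $\Sd$ is the kernel
of the map
\begin{equation}\label{ediv}
\Div\colon\Wd\to H\,,\qquad h\ot a\mapsto h\,(a+\chi(a))
\end{equation}
(see \cite[Chapter~8]{BDK}). It contains the elements
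\begin{equation*}
s_{ab}=(a+\chi(a))\ot b-(b+\chi(b))\ot a-1\ot[a,b]\,,\qquad a,b\in\dd\,.
\end{equation*}

From now on, $(L,\fg,\ell)$ is as in \eqref{ecases}. Let $G=1\ot\dd$ in type
$W$, and let $G$ be the span of the $s_{ab}$ in type $S$. Nonzero elements
of $G\subset H\ot\dd$ have degree $\ell$. The symbol of $1\ot a$ is $a$, and
that of $s_{ab}$ is $\la(a)b-\la(b)a$. Since $\tr e_a^\la=\la(a)$, we get
\begin{equation}\label{egen}
\{\hat s(\la)\mid s\in G\}=\{a\in\dd\mid e_a^\la\in\fg\}\,,
\qquad 0\ne\la\in\dd^*\,.
\end{equation}
This subspace of $\dd$ has codimension $\ell$: it is $\dd$ in type $W$ and
$\ker\la$ in type $S$.

\subsection{The Annihilation Algebras}\label{sanws}
The annihilation algebra of $\Wd$ is $\cW=X\ot\dd$, with the bracket
\begin{equation}\label{ewbr}
[x\ot a,\,y\ot b]=xy\ot[a,b]-x(ya)\ot b+(xb)y\ot a\,.
\end{equation}
Put $\cW_p=\fm^{p+1}\ot\dd$ for $p\ge-1$. Formula \eqref{ediv}, with $h$
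replaced by $x\in X$, defines a map $\Div\colon\cW\to X$. The facts in the
next lemma are known from \cite{BDK,BDK1}; we obtain them together from one
exact sequence.

\begin{lemma}\label{lsann}
Let $L=\Sd$ with $N\ge3$. Then $L=HG$, and the natural map $\cL\to\cW$ is
injective. It sends $\fm^{p+2}\ot_HG$ onto $\cW_p\cap\ker\Div$ for
$p\ge-1$, and its image is $\ker\Div$. Moreover, $\Div\cW_1=\fm$.
\end{lemma}
\begin{proof}
Take the Chevalley--Eilenberg resolution $H\ot\ext^\bullet\dd$ of the
trivial module \cite[Theorem~7.7.2]{W}, and twist it by the automorphism
$a\mapsto a+\chi(a)$ of $H$. The resulting complex is exact in positive
degrees, and its differential has the form
\begin{equation*}
\delta(h\ot\omega)=\sum_i h\pa_i\ot\iota_{x^i}\omega+h\ot\delta_0\omega\,,
\end{equation*}
where $\iota$ is contraction and $\delta_0$ is a linear operator on
$\ext^\bullet\dd$. In degree one $\delta=\Div$, and
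$\delta(1\ot a\wedge b)=s_{ab}$. Hence $L=HG$, and $L$ is the cokernel of
$\delta\colon H\ot\ext^3\dd\to H\ot\ext^2\dd$. Applying $X\ot_H-$, we get a
complex $C_j=X\ot\ext^j\dd$ with $\cL=C_2/\delta C_3$ and $\cW=C_1$, and the
map $\cL\to\cW$ is induced by $\delta$.

For the $\fm$-adic filtration, the leading part of $\delta$ is
$-\sum_i\pa/\pa x^i\ot\iota_{x^i}$. Under an identification
$\ext^j\dd\simeq\ext^{N-j}\dd^*$ by a volume form, this is, up to sign, the
polynomial de Rham differential. By the Poincar\'e lemma, it is exact at
every $j<N$. Since $X$ is complete, successive approximation shows that, for
$j<N$ and $q\ge0$, every cycle in $\fm^q\ot\ext^j\dd$ is the boundary of an
element of $\fm^{q+1}\ot\ext^{j+1}\dd$. The case $j=2$ gives injectivity,
$j=1$ gives the statements about images, and $j=0$ gives
$\Div\cW_1=\fm$.
\end{proof}

In both types we may therefore regard $\wti\cL$ as a subalgebra of
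$\wti\cW$, and
\begin{equation}\label{elp}
\cL_p:=\cL\cap\cW_p=\fm^{p+\ell+1}\ot_HG\,.
\end{equation}

\subsection{The Stabilizer $\cN_\cL$}\label{sstab}
By \eqref{ewbr}, the Lie algebra $\wti\cW$ acts on $X$ by derivations, with
$\dd$ acting on the left and $(x\ot a)y=-x(ya)$. Let $\cN_\cL$ be the
stabilizer of $\fm$ in $\wti\cL$. (In \cite{BDK1} this subalgebra arises as
a normalizer.) For $y\in\fm$, the constant terms of $ay$ and $(x\ot a)y$ are
$-\bar y(a)$ and $\langle x,1\rangle\,\bar y(a)$. Thus $\cN_\cW$ is spanned
by $\cW_0$ and the elements $a+1\ot a$, and it is a complement to $\dd$ in
$\wti\cW$. As $\dd\subset\wti\cL$, it follows that
\begin{equation}\label{ecompl}
\wti\cL=\dd\oplus\cN_\cL\quad\text{as vector spaces.}
\end{equation}

The projection $\wti\cW\to\dd$ and the action of $\cN_\cW$ on
$(\fm/\fm^2)^*=\dd$ define a homomorphism of Lie algebras
$\theta\colon\cN_\cW\to\dd\oplus\gld$. For $x,y\in\fm$, formulas
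\eqref{eleftright} give $\langle ay-ya,b\rangle=-\bar y([a,b])$ and
$(x\ot a)y\equiv\bar y(a)\,x$ modulo $\fm^2$. Hence
\begin{equation}\label{etheta}
\theta(a+1\ot a)=(a,\ad a)\,,\qquad
\theta(x\ot a)=(0,-e_a^{\bar x})\,,\qquad x\in\fm\,.
\end{equation}
In particular, $\theta$ is onto and has kernel $\cW_1$. Put
$\fk=\theta(\cN_\cL)\simeq\cN_\cL/\cL_1$, and let $\tau$ be the character
of $\dd\oplus\gld$ given by
\begin{equation*}
\tau(a,A)=\tr A-\tr\ad a\,.
\end{equation*}

\begin{lemma}\label{lk}
In type $W$ we have $\fk=\dd\oplus\gld$. In type $S$ we have
\begin{equation}\label{ek}
\fk=\{(a,A)\mid\tr A=\tr\ad a-\chi(a)\}\,,\qquad
\fk\oplus\kk\Id=\dd\oplus\gld\,.
\end{equation}
In both types, $\theta(\cL_0)=\fk\cap\gld=\fg$.
\end{lemma}
\begin{proof}
Only the first equality in \eqref{ek} needs proof. Let $z=a+w\in\cN_\cW$,
with $a\in\dd$ and $w\in\cW$. The constant term of $\Div w$ equals
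$\chi(a)+\tau(\theta(z))$. Indeed, both are $\chi(a)$ for $z=a+1\ot a$, and
both are $-\bar x(b)$ for $z=x\ot b\in\cW_0$. Since $\Div\cW_1=\fm$, the
coset $z+\cW_1$ meets $\wti\cL$ exactly when this constant term is zero.
\end{proof}

For $p\ge0$, the space $\cW_p$ consists of the elements of $\cW$ that map
$X$ into $\fm^{p+1}$. Therefore $\cL_p$ is an ideal of $\cN_\cL$, and
$[\cL_p,\cL_q]\subset\cL_{p+q}$ for $p,q\ge0$.

\begin{lemma}\label{lnrep}
Let $E$ be an irreducible finite-dimensional $\cN_\cL$-module. If
$\cL_pE=0$ for some $p\ge1$, then $\cL_1E=0$.
\end{lemma}
\begin{proof}
The radical of a finite-dimensional Lie algebra acts by scalars on any
irreducible finite-dimensional module (see \cite[Part~I, \S VI.5]{Se}). As
$\cL_1/\cL_p$ is a nilpotent ideal of $\cN_\cL/\cL_p$, it follows that
$[\cL_0,\cL_1]$ kills $E$.

The action on $X$ embeds $\cL_j/\cL_{j+1}$ in
\begin{equation*}
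\Hom(\fm/\fm^2,\,\fm^{j+1}/\fm^{j+2})=\Hom(\dd^*,\,\Sym^{j+1}\dd^*)\,,
\end{equation*}
and $\cL_0$ acts on this space through $\theta(\cL_0)=\fg$. This
$\fg$-module is semisimple. For $j\ge1$ it has no nonzero invariants, since
$\dd^*$ and $\Sym^{j+1}\dd^*$ are non-isomorphic irreducible $\fg$-modules.
Hence $\cL_j=[\cL_0,\cL_j]+\cL_{j+1}$ for $j\ge1$, and so
$\cL_1=[\cL_0,\cL_1]+\cL_p$.
\end{proof}


\section{Tensor Modules}\label{sten}

Here we realize tensor modules as induced modules, show that they cover all
irreducible finite modules, and establish the properties of the complex
\eqref{edr}. All modules over $\dd$, $\gld$ and $\dd\oplus\gld$ denoted by
$\Pi$, $U$ and $R$ are finite dimensional.

\subsection{Tensor Modules as Induced Modules}\label{sind}
Given a $(\dd\oplus\gld)$-module $R$, let $R_\tau$ be the space $R$ on which
$z\in\cN_\cW$ acts as $\theta(z)+\tau(\theta(z))$. By \eqref{ecompl} and the
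PBW theorem, $\Ind_{\cN_\cW}^{\wti\cW}R_\tau=H\ot R$. This module is
conformal, because $\cW_1$ kills $1\ot R$ and
$[\dd,\cW_{p+1}]\subset\cW_p$. By \eqref{etheta}, for $x\in\fm$,
\begin{align*}
(1\ot a)(1\ot r)&=1\ot(a+\ad a)r-a\ot r\,,\\
(x\ot a)(1\ot r)&=-1\ot\bigl(e_a^{\bar x}+\bar x(a)\bigr)r\,.
\end{align*}
According to \eqref{edict}, the corresponding action of $\Wd$ is
\begin{align*}
(1\ot a)*(1\ot r)&=(1\ot1)\ot_H\bigl(1\ot(a+\ad a)r-a\ot r\bigr)\\
&\quad+\sum_j\,(\pa_j\ot1)\ot_H\bigl(1\ot(e_a^{x^j}+x^j(a))r\bigr)\,.
\end{align*}
This is \eqref{eten}, because $\sum_jx^j(a)\pa_j=a$ and
$(1\ot1)\ot_H(a\ot r)=\Delta(a)\ot_H(1\ot r)$. So \eqref{eten} does define a
$\Wd$-module $\cT(R)$. By \eqref{ecompl} again, its restriction to $L$ is
\begin{equation}\label{eind}
\cT(R)=\Ind_{\cN_\cL}^{\wti\cL}R_\tau\,.
\end{equation}

\begin{lemma}\label{lconst}
{\rm(i)} For every $L$-submodule $M\subset\cT(R)$, the space $M_0$ is a
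$\fk$-submodule of $R$. If $R$ is irreducible and $M\ne\cT(R)$, then
$M_0=0$.

{\rm(ii)} Let $\Pi$, $U$ and $U'$ be irreducible, with $U\simeq U'$ as
$\fg$-modules. Then $\cT(\Pi,U)\simeq\cT(\Pi',U')$ as $L$-modules for some
irreducible $\Pi'$.
\end{lemma}
\begin{proof}
(i) Both $M$ and $1\ot R$ are stable under $\cN_\cL$, which gives the first
claim. An irreducible $R$ remains irreducible over $\fk$, by Lemma~\ref{lk}
and because $\Id$ acts on it as a scalar. Finally, $M_0=R$ would imply
$M=\cT(R)$.

(ii) In type $W$ there is nothing to prove. In type $S$, the module $U$ is
the twist of $U'$ by a character $c\tr$, where $c\in\kk$. Let $\Pi'$ be the
twist of $\Pi$ by the character $c(\tr\ad-\chi)$. By \eqref{ek},
$\Pi\bt U\simeq\Pi'\bt U'$ as $\fk$-modules, and we apply \eqref{eind}.
\end{proof}

\begin{proposition}\label{pquot}
Every irreducible finite $L$-module $V$ is a quotient of some $\cT(\Pi,U)$
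with $\Pi$ and $U$ irreducible.
\end{proposition}
\begin{proof}
By conformality and \eqref{elp}, the $\cN_\cL$-module
$V_p=\{v\in V\mid\cL_pv=0\}$ is nonzero for some $p\ge1$. We claim that it
is finite dimensional (cf.\ \cite[Lemma~14.4]{BDK}). Since $V$ is finite and
$s*hv=(1\ot h)(s*v)$, there is a finite-dimensional subspace $C\subset V$
with $G*V\subset(1\ot H)\ot_HC$. On the other hand, \eqref{edict} and
\eqref{elp} give $G*V_p\subset(\fil^{p+\ell}H\ot1)\ot_HV$. By
\eqref{eswap}, the action of $G$ therefore defines a linear map from $V_p$
to the finite-dimensional space $\Hom(G,\,\fil^{p+\ell}H\ot C)$. Its kernel
lies in the proper submodule $\{v\in V\mid L*v=0\}$, which is zero. This
proves the claim.

Choose an irreducible $\cN_\cL$-submodule $E\subset V_p$. By
Lemma~\ref{lnrep}, it is a $\fk$-module. Twist it by $-\tau$ and, in type
$S$, extend it to $\fk\oplus\kk\Id$ by letting $\Id$ act as zero. We obtain
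an irreducible $(\dd\oplus\gld)$-module $R$, necessarily of the form
$\Pi\bt U$, with $E\simeq R_\tau$ over $\cN_\cL$. By \eqref{eind}, there is a
nonzero homomorphism $\cT(R)\to V$, and it is onto because $V$ is
irreducible.
\end{proof}

\subsection{Tensor Modules of de Rham Type}\label{sdr}
Fix a $\dd$-module $\Pi$, and put $T^n=\cT(\Pi,\Om^n)$, with
$T^{-1}=T^{N+1}=0$. As in \cite[Section~5.3]{BDK1}, the complex \eqref{edr}
is the cochain complex of $\dd$ with coefficients in $H\ot\Pi$, on which
$a\in\dd$ acts by $h\ot u\mapsto-ha\ot u+h\ot au$. Thus
\begin{equation}\label{ed}
\di(h\ot r)=h\ot\di_0r-\sum_j h\pa_j\ot x^j\wedge r\,,
\qquad r\in\Pi\ot\Om^n\,,
\end{equation}
where $\di_0$ is the differential of the cochain complex
$\Pi\ot\Om^\bullet$. Following \cite[Section~8.3]{BDK}, define the
contraction
\begin{equation}\label{eiota}
(f\ot a)*_\iota(g\ot r)=(f\ot g)\ot_H(1\ot\iota_ar)\,.
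\end{equation}
We write $\di$ also for the map $\id\ot_H\di$ on $H^{\ot2}\ot_HT^n$.

\begin{lemma}\label{ldr}
{\rm(i)} For $s\in\Wd$ and $v\in T^n$, we have
\begin{equation}\label{ecartan}
s*v=\di(s*_\iota v)+s*_\iota\di v\,.
\end{equation}
Consequently, $\di$ is a homomorphism of $\Wd$-modules, and $\Wd$ acts as
zero on $T^N/\di T^{N-1}$.

{\rm(ii)} The complex \eqref{edr} is exact at $T^n$ for $n<N$, and
$\dim T^N/\di T^{N-1}=\dim\Pi$.
\end{lemma}
\begin{proof}
(i) By $(H\ot H)$-linearity we may take $s=1\ot a$ and $v=1\ot r$. In
$H\ot H\ot(\Pi\ot\Om^n)$ we have
\begin{align*}
\di(s*_\iota v)&=1\ot1\ot\di_0\iota_ar
-\sum_j\,(\pa_j\ot1+1\ot\pa_j)\ot x^j\wedge\iota_ar\,,\\
s*_\iota\di v&=1\ot1\ot\iota_a\di_0r
-\sum_j1\ot\pa_j\ot\iota_a(x^j\wedge r)\,.
\end{align*}
The sum is \eqref{eten}, by the classical identities
\begin{equation*}
\di_0\iota_a+\iota_a\di_0=a+\ad a\,,\quad
\la\wedge\iota_ar+\iota_a(\la\wedge r)=\la(a)r\,,\quad
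e_a^\la r=-\la\wedge\iota_ar\,.
\end{equation*}
Since $\di^2=0$, we get $\di(s*v)=\di(s*_\iota\di v)=s*\di v$. For $n=N$,
formula \eqref{ecartan} reads $s*v=\di(s*_\iota v)$.

(ii) Filter the complex by the subcomplexes with terms
$\fil^{p+n}H\ot\Pi\ot\Om^n$. By \eqref{ed}, the associated graded complex is
$\Pi$ tensored with the Koszul complex $\Sym\dd\ot\Om^\bullet$. The
cohomology of the latter is one dimensional and lies in degree $N$. The
filtration is exhaustive and bounded below, so the claim follows.
\end{proof}


\section{Classification of Irreducible Finite Modules}\label{sclass}

We now apply Lemma~\ref{lsymb} twice and deduce the classification,
Theorem~\ref{tmain}. In both applications $R$ is allowed to be reducible,
which will let us decide when two modules are isomorphic.

\subsection{The Symbol of an Iterated Action}\label{siter}
For $s\in G$, consider the polynomial
\begin{equation*}
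P_s(\la,\nu)=e^\la_{\hat s(\la)}-\nu(\hat s(\la))\in\End R\,,
\qquad\la,\nu\in\dd^*\,.
\end{equation*}
Let $v\in\cT(R)$ have degree $m$. By \eqref{eten} and $(H\ot H)$-linearity,
$s*v$ has degree at most $m+\ell+1$, and its symbol in that degree is
\begin{equation}\label{esym}
P_s(\la,\nu)\,\hat v(\nu)\,.
\end{equation}
The part of \eqref{esym} of degree $m+1$ in $\nu$ is
$-\nu(\hat s(\la))\,\hat v(\nu)$, which is nonzero if $s\ne0$. So $L$ acts
nontrivially on every nonzero submodule of $\cT(R)$.

\begin{proposition}\label{pquad}
Let $M\subset\cT(R)$ be an $L$-submodule with $M_0=0$. Then
\begin{equation*}
(A+\tr A)A\,\hat v(\nu)=0
\end{equation*}
for all $v\in M$, all $\nu\in\dd^*$, and all $A\in\fg$ of rank one.
\end{proposition}
\begin{proof}
By \eqref{egen}, $A=e^\la_{\hat s(\la)}$ for some $\la\in\dd^*$ and
$s\in G$. Let $v\ne0$ have degree $m$. By \eqref{eiter} and \eqref{esym},
the element $s*(s*v)\in H^{\ot3}\ot_HM$ has degree at most $m+2\ell+2$, and
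its symbol in that degree is
\begin{equation*}
P_s(\la_1,\la_2+\la_3)\,P_s(\la_2,\la_3)\,\hat v(\la_3)\,.
\end{equation*}
By Lemma~\ref{lsymb}, this vanishes at $(\la,\,-\la-t\nu,\,t\nu)$ for all
$t\in\kk$. Taking the coefficient of $t^m$, we get
$P_s(\la,-\la)\,P_s(-\la,0)\,\hat v(\nu)=0$. Finally,
$P_s(\la,-\la)=A+\tr A$ and $P_s(-\la,0)=(-1)^{\ell+1}A$.
\end{proof}

\begin{definition}\label{dexc}
An irreducible $\gld$-module is \emph{exceptional} if it is isomorphic, as a
$\fg$-module, to $\Om^n$ for some $0\le n\le N$.
\end{definition}

\begin{lemma}[cf.\ \cite{EP}]\label{lrank}
Let $U$ be an irreducible $\gld$-module. If some nonzero vector of $U$ is
killed by $(A+\tr A)A$ for all $A\in\fg$ of rank one, then $U$ is
exceptional.
\end{lemma}
\begin{proof}
The group $SL(\dd)$ acts irreducibly on $U$ and permutes these operators by
conjugation. Hence their common kernel is all of $U$. Write
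$e_i^j=e_{\pa_i}^{x^j}$, and let $(\Lambda_1,\dots,\Lambda_N)$ be the
highest weight of $U$, so that the $\Lambda_i-\Lambda_{i+1}$ are
non-negative integers.

If $\fg=\gld$, taking $A=e_i^i$ gives $\Lambda_i\in\{0,-1\}$. The highest
weight is then $(0,\dots,0,-1,\dots,-1)$, which is that of some $\Om^n$. If
$\fg=\sld$, taking $A=e_1^N$ gives $(e_1^N)^2=0$ on $U$. By the
representation theory of $\mathfrak{sl}_2$, we get
$\Lambda_1-\Lambda_N\le1$. So $U$ is a trivial or fundamental
$\sld$-module, that is, one of the $\Om^n$.
\end{proof}

\subsection{The Symbol of a Contraction}\label{scontr}
In the next statement, $\di$ and $*_\iota$ act on each summand separately.

\begin{proposition}\label{pforms}
Let $R$ be a finite direct sum of modules $\Pi_i\bt\Om^{n_i}$ with all
$n_i\ge\ell$. If an $L$-submodule $M\subset\cT(R)$ strictly contains
$\ker\di$, then $M_0\ne0$.
\end{proposition}
\begin{proof}
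Choose $v\in M$ with $w=\di v\ne0$, and then $\nu\ne0$ with
$\hat w(\nu)\ne0$. Since exact forms in $\cT(R)$ belong to $M$, formula
\eqref{ecartan} gives
\begin{equation*}
s*_\iota w=s*v-\di(s*_\iota v)\in H^{\ot2}\ot_HM\,,\qquad s\in G\,.
\end{equation*}
By \eqref{eiota}, the symbol of this element in degree $\ell+\deg w$ is
$\iota_{\hat s(\la_1)}\hat w(\la_2)$. If $M_0=0$, it vanishes at
$(-\nu,\nu)$ by Lemma~\ref{lsymb}. Then, by \eqref{egen},
$\iota_a\hat w(\nu)=0$ for all $a$ in a subspace of $\dd$ of codimension
$\ell$. Each component of $\hat w(\nu)$ is thus a form of degree
$n_i+1>\ell$ on an $\ell$-dimensional quotient of $\dd$. Hence
$\hat w(\nu)=0$, a contradiction.
\end{proof}

\subsection{Irreducible Finite $\Wd$- and $\Sd$-Modules}\label{smain}
The following theorem comprises the irreducibility criteria, the
classifications and the non-isomorphism statements of
\cite[Theorems 6.5--6.7, 7.4, 7.6 and 7.7]{BDK1}. Note that
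$\Om^N\simeq\Om^0$ over $\sld$, so in type $S$ part (a) excludes the trivial
module as well.

\begin{theorem}[Bakalov--D'Andrea--Kac]\label{tmain}
Let $(L,\fg,\ell)$ be as in \eqref{ecases}.

{\rm(a)} The $L$-module $\cT(\Pi,U)$ is irreducible if and only if $\Pi$ and
$U$ are irreducible and $U\not\simeq\Om^n$ as a $\fg$-module for all
$1\le n\le N$.

{\rm(b)} If $\Pi$ is irreducible and $\ell\le n\le N-1$, then the $L$-module
$\di\cT(\Pi,\Om^n)$ is irreducible.

{\rm(c)} Every irreducible finite $L$-module is isomorphic to exactly one
module in the following list, where $\Pi$ and $U$ are taken up to
isomorphism{\rm:}
\begin{enumerate}
\item[(i)] $\cT(\Pi,U)$, with $\Pi$ and $U$ as in {\rm(a)}, and with $\Id$
acting as zero on $U$ if $L=\Sd${\rm;}
\item[(ii)] $\di\cT(\Pi,\Om^n)$, with $\Pi$ irreducible and
$1\le n\le N-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We keep the notation $T^n=\cT(\Pi,\Om^n)$. By \eqref{ed}, $\di T^n\ne0$ for
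$\Pi\ne0$ and $0\le n<N$. We saw after \eqref{esym} that $L$ acts
nontrivially on nonzero submodules of tensor modules, so for (a) and (b) we
only have to examine submodules.

\emph{Part {\rm(b)}.}
The preimage $M\subset T^n$ of a nonzero submodule of $\di T^n$ strictly
contains $\ker\di$. Then $M_0\ne0$ by Proposition~\ref{pforms}, and $M=T^n$
by Lemma~\ref{lconst}(i).

\emph{Part {\rm(a)}.}
A submodule $R'\subset R$ gives a submodule $\cT(R')\subset\cT(R)$, so we
may assume that $\Pi$ and $U$ are irreducible. If $M$ is a nonzero proper
submodule of $\cT(\Pi,U)$, then $M_0=0$ by Lemma~\ref{lconst}(i), and $U$ is
exceptional by Proposition~\ref{pquad} and Lemma~\ref{lrank}. The only
exceptional module allowed in (a) is $\Om^0$ in type $W$, and in that case
$T^0\simeq\di T^0$ is irreducible by (b).

Conversely, suppose that $U\simeq\Om^n$ over $\fg$, where $1\le n\le N$. By
Lemma~\ref{lconst}(ii), we may assume that $U=\Om^n$. The submodule
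$\di T^{n-1}$ of $T^n$ is nonzero. It is proper because $\di T^n\ne0$ if
$n<N$, and by Lemma~\ref{ldr}(ii) if $n=N$.

\emph{Part {\rm(c)}, existence.}
Let $V$ be an irreducible finite $L$-module. By Proposition~\ref{pquot}, it
is a quotient of some $\cT(\Pi,U)$ with $\Pi$ and $U$ irreducible. If $U$ is
not exceptional, then $V\simeq\cT(\Pi,U)$ by (a), and in type $S$
Lemma~\ref{lconst}(ii) lets us arrange that $\Id$ acts as zero.

If $U$ is exceptional, the same lemma lets us assume that $V$ is a quotient
of $T^n$. Being irreducible, $V$ is then a quotient of $\di T^{n-1}$ or of
$T^n/\di T^{n-1}$. By Lemma~\ref{ldr}, the latter module is isomorphic to
$\di T^n$ if $n<N$, and has zero action if $n=N$. So $V$ is a quotient of
$\di T^j$ for some $0\le j\le N-1$, with $j=N-1$ if $n=N$. If $j\ge\ell$,
then $V\simeq\di T^j$ by (b). This module appears in (ii) if $j\ge1$, and is
isomorphic to the module $T^0$ of (i) if $j=\ell=0$. The remaining case is
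$j=0$ in type $S$. Then
$\di T^0\simeq T^0\simeq\cT(\Pi',\Om^N)$ by Lemma~\ref{lconst}(ii), and we
are back in the case $n=N$, which has been settled.

\emph{Part {\rm(c)}, uniqueness.}
In type $W$, replace the entry $T^0$ of the list by the isomorphic module
$\di T^0$. Each entry $V$ now comes with a surjection
$\pi\colon\cT(R)\to V$, where $R=\Pi\bt U$ is irreducible. Either $U$ is not
exceptional and $\pi=\id$, or $U=\Om^n$ with $\ell\le n\le N-1$ and
$\pi=\di$. Let $V'$ be a second entry, with data $\pi'$ and
$R'=\Pi'\bt U'$, and let $\varphi\colon V'\to V$ be an isomorphism. Consider
the submodule
\begin{equation*}
M=\{(v,v')\mid\pi v=\varphi\pi'v'\}\subset\cT(R)\oplus\cT(R')
=\cT(R\oplus R')\,.
\end{equation*}
By Lemma~\ref{lconst}(i), $\pi$ and $\pi'$ are injective on $1\ot R$ and
$1\ot R'$. Thus $M_0\cap R=M_0\cap R'=0$.

We claim that $M_0\ne0$. If $U$ and $U'$ are both exceptional, then $M$
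strictly contains $\ker\di$, and Proposition~\ref{pforms} applies. Otherwise
we may assume, by symmetry, that $U$ is not exceptional. Take $r'\ne0$ in
$R'$, and put $v=\varphi\pi'(1\ot r')\ne0$. Then $(v,1\ot r')\in M$, and the
$R$-component of its symbol is $\hat v\ne0$. If $M_0$ were zero,
Proposition~\ref{pquad} and Lemma~\ref{lrank} would force $U$ to be
exceptional. This proves the claim.

The nonzero $\fk$-module $M_0$ embeds in each of the irreducible
$\fk$-modules $R$ and $R'$, so $R\simeq R'$ over $\fk$. In type $W$ this is
an isomorphism over $\dd\oplus\gld$. In type $S$ it implies $U\simeq U'$
over $\sld$. Now $\Om^1,\dots,\Om^{N-1}$ are pairwise non-isomorphic over
$\sld$, and $\Id$ acts as zero on the non-exceptional modules in the list.
Hence $\Id$ acts on $R$ and $R'$ by the same scalar, and by \eqref{ek} we
again have $R\simeq R'$ over $\dd\oplus\gld$. In both types,
$\Pi\simeq\Pi'$ and $U\simeq U'$, so the two entries coincide.
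\end{proof}


\end{document}
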